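\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{defrem}[theorem]{Definitions and Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IA}{\mathbb A}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\br}{\mathbf r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

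\begin{document}
\title{Semistable reduction preserving normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semistable reduction completes a family of smooth varieties by fibres that are locally products of normal crossings. Suppose that the general member of a family already has such singularities. Can the family be completed without changing the general member and without introducing worse singularities? We prove that it can, in characteristic zero and after an alteration of the base, with fibres and base of any dimension, provided that the limits are allowed to be Deligne--Mumford stacks. The general member need not be smoothable. Stacks are unnecessary for simple normal crossings, but cannot be avoided for a one-parameter family of irreducible normal crossings surfaces.

The proof goes by induction on the strata of the general member. Its main tool is a splitting theorem, which extends a local product structure along a stratum across the boundary of that stratum.
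\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

After a base change, a degenerating family of nodal curves has a nodal limit, whether or not its general member is smooth. This article is about the corresponding property in higher dimension: we look for a class of mild singularities that is closed under degeneration.

We work over an algebraically closed field $k$ of characteristic zero. A \emph{stack} means a separated Deligne--Mumford stack of finite type, and \emph{locally} refers to the \'etale topology.

\begin{defrem}\label{def:pc}
Let $\br=(r_1,\dots,r_m)$, where $m\geq 0$ and each $r_i\geq 2$. Let $N=N_\br$ be the cone in $\IA^{r_1+\dots+r_m}$ given by
\begin{equation}\label{eq:N}
x_{i1}x_{i2}\cdots x_{ir_i}=0,\qquad i=1,\dots,m.
\end{equation}
We write $\cO_N$ for its coordinate ring. A stack over a field $K\supset k$ has \emph{product crossings} if, over $\overline K$, it is locally the product of some $N_\br$ with an affine space. The case $m\leq 1$ is that of \emph{normal crossings}. Product crossings are the singularities of Berkovich's polystable varieties \cite{Ber}.

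A morphism to a smooth variety is \emph{semistable with crossings} if it is locally of the form
\begin{equation}\label{eq:ss}
N_\br\times\IA^n\to\IA^b,\qquad (x,y)\mapsto\Big(\prod_{j\in J_1}y_j,\ \dots,\ \prod_{j\in J_b}y_j\Big),
\end{equation}
where $J_1,\dots,J_b$ are disjoint nonempty subsets of $\{1,\dots,n\}$. Such a morphism is flat, and all its fibres have product crossings. When $N_\br$ is a point, \eqref{eq:ss} is the local form of a \emph{semistable} morphism in the sense of Abramovich and Karu \cite{AK}.
\end{defrem}

\begin{question}\label{q:main}
Let $X\to B$ be a family whose generic fibre has normal crossings or, more generally, product crossings. After an alteration of $B$, can we make the family semistable with crossings by a modification that does not change the generic fibre?
\end{question}

If the generic fibre is smooth, the answer is yes. This is due to Kempf, Knudsen, Mumford and Saint-Donat \cite{KKMS} when $\dim B=1$. For general $B$, Abramovich and Karu \cite{AK} reduced semistable reduction to a polyhedral conjecture, which was proved by Adiprasito, Liu and Temkin \cite{ALT}. The relative desingularization of Abramovich, Temkin and W{\l}odarczyk \cite{ATW2} allows the generic fibre to be kept.

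These theorems do not answer Question \ref{q:main}. They produce toroidal morphisms, whose generic fibres are normal. Applying them to the normalization of $X$ is not enough either, because the models obtained need not glue along the double locus, and need not cross normally if they do. In fact, within the category of varieties, the answer is no.

\begin{example}\label{ex:main}
Let $C$ be the elliptic curve $v^2=u(u^2+2u+1-t)$ over $k(t)$, and let $\tau$ be translation by the $2$-torsion point $(0,0)$. Glue the curve $C\times\{0\}\subset C\times\IP^1$ to itself by $\tau$ (see \cite{Fer}). The result is an irreducible proper normal crossings surface over $k(t)$. After no finite base change of $\IA^1$ does it have a proper model that is an algebraic space and is semistable with crossings. We verify this in \S\ref{subsec:ex}.
\end{example}

The obstruction is the monodromy of the two branches along the double curve, as in Koll\'ar's argument that the pinch point cannot be removed while preserving normal crossings \cite{Kol}. Our main result says that Question \ref{q:main} has a positive answer once stabilizers are allowed.

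\begin{theorem}\label{thm:main}
Let $X\to B$ be a morphism from a stack to an irreducible variety, whose generic fibre has product crossings. Then there are a projective alteration $B'\to B$, with $B'$ smooth, and a proper morphism of stacks $X'\to X\times_BB'$, such that
\begin{enumerate}
\item $X'\to X\times_BB'$ is an isomorphism over a dense open subset of $B'$;
\item $X'\to B'$ is semistable with crossings.
\end{enumerate}
If $X$ is a scheme and the irreducible components of the geometric generic fibre are smooth, then we can take $X'$ to be a scheme, projective over $X\times_BB'$.
\end{theorem}

Every cone $N_\br$ appearing in \eqref{eq:ss} occurs in the generic fibre. So $X'$ has normal crossings if the generic fibre does. The theorem gives the closure property we were looking for.

\begin{corollary}\label{cor:val}
Let $V\supset k$ be a valuation ring, of any rank, with fraction field $K$. Let $X$ be a proper stack over $K$ with product crossings. Then there are a finite extension $K'$ of $K$, and a valuation ring $V'$ of $K'$ dominating $V$, such that $X_{K'}$ is the generic fibre of a proper flat stack over $V'$, all of whose fibres have product crossings.
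\end{corollary}

\begin{remark}
For polystable models of smooth varieties over valuation rings, see \cite{ALPT}, \cite{ATW2}. Stabilizers play here the role that they play for the twisted curves of Abramovich and Vistoli \cite{AV}.

The closest results for singular varieties are the theorems of Abramovich and Temkin \cite{AT} and of W{\l}odarczyk \cite{W}, on desingularization by stacks preserving normal crossings; W{\l}odarczyk deduces that a normal crossings stack has a normal crossings compactification. Those results concern the singularities of the total space. They do not control a morphism to a base of dimension $\geq 2$, and they do not treat products of normal crossings. We do not use them.
\end{remark}

\subsection{Approach to the problem}\label{subsec:approach}
We stratify the generic fibre by the dimension of the transverse cone $N$, and treat the closures of the strata one at a time, starting with the deepest. The aim is to make $X$ locally of the form $N\times T$, with $T$ toroidal over $B$. This condition is open. So, once it holds along the deeper strata, the points of the next stratum $S$ at which it fails form a closed set that stays away from them. We remove these points in two steps.
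\begin{itemize}
\item Modify $X$ so that, along $S$, it is locally the product $N\times S$ \emph{over} $B$. At this stage, the morphism $S\to B$ may still be badly singular.
\item Make $S\to B$ toroidal using \cite{ATW2}. The product structure allows both the base change and the blowing-up involved to be carried over to $X$.
\end{itemize}
When all strata have been treated, the polyhedral theorem of \cite{ALT} finishes the proof.

\subsection{Splitting techniques}\label{subsec:splitintro}
The first step is Theorem \ref{thm:split}. We extract roots of the boundary of $S$, and then blow up a thickening of that boundary. Belotto da Silva, Bierstone and Ronzon Lavie \cite{BBR} used repeated blowing up and ramification in this way to split a hypersurface into smooth branches at a limit of normal crossings points, when $S$ is a curve or there are at most three branches. We need a version for arbitrary strata, without an embedding, and compatible with the morphism to $B$. It comes from a computation of the normal cone of a dilatation (Lemma \ref{lem:dil}).

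\section{Product crossings in families}\label{sec:pc}

A \emph{base} is a pair $(B,D)$, where $B$ is a smooth irreducible quasi-projective variety and $D$ is a simple normal crossings divisor. Put $B^\circ=B\setminus D$, and write $Y^\circ$ for the inverse image of $B^\circ$ in a stack $Y$ over $B$. We say that $T$ is \emph{toroidal over} $B$ if $T^\circ\subset T$ is a toroidal embedding and $T\to B$ is log smooth for the divisorial log structures \cite{Kato1}, \cite{Kato2}. Then $T$ is normal and $T^\circ\to B^\circ$ is smooth.

\begin{definition}\label{def:good}
A point of $Y$ is \emph{good} if, near that point, $Y$ is locally isomorphic over $B$ to some $N_\br\times T$, with $T$ toroidal over $B$. A \emph{model} is a reduced stack $Y$ over $B$ such that $Y^\circ$ is dense and consists of good points.
\end{definition}

The good points form an open set. At a point other than its vertex, $N_\br$ is locally the product of an affine space with a cone $N_{\br'}$ of smaller dimension. So we can always assume that a given good closed point lies on $\{0\}\times T$.

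\subsection{Strata}\label{subsec:strata}
Let $Y$ be a model. The \emph{depth} of a closed point of $Y^\circ$ is the codimension of the intersection of all local branches of $Y$ at that point. It equals $\dim N$ on $\{0\}\times T^\circ$, and is smaller elsewhere on $N\times T^\circ$. Let $Z_\de$ be the closure in $Y$ of the set of points of depth $\geq\de$, and let
\[
S_\de=Z_\de\setminus Z_{\de+1},
\]
with its reduced structure. Since $T^\circ$ is dense in $T$, the strata of $N\times T$ are the products with $T$ of the strata of $N$. In particular, at a good point of $S_\de$, the pair $(Y,S_\de)$ is locally $(N\times T,\{0\}\times T)$, where $\dim N=\de$.

\begin{lemma}\label{lem:axes}
At a good point of $S_\de$, the ideals $(x_{ij})$, and their partition into blocks according to $i$, are independent of the local presentation $Y\cong N\times T$, up to numbering.
\end{lemma}

\begin{proof}
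The components of $N$ are the coordinate subspaces $\{x_{1c_1}=\dots=x_{mc_m}=0\}$. The normal cone of $S_\de$ in $Y$ has fibre $N$, and its components correspond to the branches of $Y$. The $x_{ij}$-axis is the intersection of the components with $c_i\neq j$. Hence the axes are exactly the one-dimensional intersections of components. The blocks are the minimal sets of axes that lie in no component. Finally, $(x_{ij})$ is the ideal of the union of the branches whose normal spaces do not contain the $x_{ij}$-axis.
\end{proof}

Over the good locus of $S=S_\de$, these ideals therefore form a finite \'etale cover $\pi\colon P\to S$, which we call the \emph{cover of axes}. Its degree is $\sum r_i\leq 2\de$, and it carries an equivalence relation given by the blocks. Let $\cI$ be the ideal of $S$. The images of the $(x_{ij})$ decompose $\cI/\cI^2$ locally as a sum of line bundles, so that $\cI/\cI^2=\pi_*L$ for a line bundle $L$ on $P$. Local generators of the summands define an isomorphism $\cO_S\otimes\cO_N\cong\gr_\cI\cO_Y$.

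\subsection{The logarithmic structure}
Let $G\subset Y$ be an open set of good points. Let $\cM$ be the \'etale sheaf of functions on $G$ that are invertible on $G^\circ$.

\begin{lemma}\label{lem:log}
In a local presentation $N\times T$, the log structure $\cM$ is the pull-back of the divisorial log structure of $T$. In particular, $\cM$ is fine and saturated, and $S_\de\cap G$, with the induced log structure, is log smooth over $B$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a germ of $\cM$ at a point of $\{0\}\times T$. On each branch $N_c\times T$, where $N_c$ is a component of $N$, $\varphi$ is a unit times a monomial of $T$. Restricting to $\{0\}\times T$ shows that this monomial $\chi$ is the same for all $c$. The injection $\cO_N\to\prod_c\cO_{N_c}$ remains injective after tensoring over $k$ with $\cO_T/(\chi)$. Hence $\chi$ divides $\varphi$. The quotient is a unit on each branch, and therefore a unit.
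\end{proof}

We say that $G$ is \emph{regular} if there are Cartier divisors $\Delta_1,\dots,\Delta_q$ on $G$ with the following property. In local presentations, $T$ is smooth, and the $\Delta_l$ through the given point are the pull-backs of distinct coordinate hyperplanes of $T$, whose union is $T\setminus T^\circ$.

\begin{lemma}\label{lem:reg}
Suppose that $G\supset Y^\circ$. Then there are a model $Y'$ and a projective morphism $Y'\to Y$, which is an isomorphism over $Y^\circ$, such that the inverse image of $G$ is good and regular.
\end{lemma}

\begin{proof}
By \cite[\S4]{ACMW}, a noetherian fine and saturated log stack has a projective log modification that admits a strict morphism to some $[\IA^q/\mathbb G_m^q]$. Let $G'\to G$ be such a modification of $(G,\cM)$. By Lemma \ref{lem:log}, it is locally $N\times T'\to N\times T$, where $T'\to T$ is a log modification. So $G'$ is good and regular. Embed $G'$ in $\IP(\mathcal F)$, where $\mathcal F$ is coherent on $G$. Extend $\mathcal F$ to a coherent sheaf on $Y$, and let $Y'$ be the closure of $G'$.
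\end{proof}

\subsection{Base change and blowing up}

\begin{definition}\label{def:split}
We say that $Y$ \emph{splits} along a locally closed substack $S$ if, at every point of $S$, the pair $(Y,S)$ is locally isomorphic over $B$ to some $(N\times S,\{0\}\times S)$.
\end{definition}

If $Y$ splits along $S$, and $S$ is toroidal over $B$, then every point of $S$ is good.

A \emph{base change} $(B',D')\to(B,D)$ is a projective alteration of bases such that $D'$ contains the inverse image of $D$. Suppose that $Y^\circ$ consists of good points; this applies to models and to their strata. Let $Y^\natural$ be the relative normalization of $Y\times_BB'$ in its open substack $Y^\circ\times_BB'^\circ$. Then $Y^\natural$ is a model over $B'$, finite over $Y\times_BB'$, and its formation commutes with \'etale localization on $Y$.

\begin{lemma}\label{lem:bc}
The points of $Y^\natural$ over good points of $Y$ are good. If $Y$ splits along $S=S_\de$, and $Z_{\de+1}$ consists of good points, then $S_\de(Y^\natural)=S^\natural$, and $Y^\natural$ splits along $S^\natural$.
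\end{lemma}

\begin{proof}
We first show that $(N\times T)^\natural=N\times T^\natural$ whenever $T^\circ$ is smooth over $B^\circ$. Let $R$ be an affine coordinate ring of $T\times_BB'$, and let $t$ be an equation of $D'$. The integral closure of $R\otimes\cO_N$ in $R_t\otimes\cO_N$ is graded by the monomials in $x$. Suppose that $\varphi x^\alpha$ belongs to it, where $x^\alpha\neq0$ in $\cO_N$. The point with coordinates $1$ on the support of $\alpha$, and $0$ elsewhere, lies in $N$. Evaluating at this point shows that $\varphi$ is integral over $R$, as required.

If $T$ is toroidal over $B$, then its fine and saturated base change is log smooth over $B'$. It is therefore normal, and contains $T^\circ\times_BB'^\circ$ as a dense open set. Being finite over $T\times_BB'$, it equals $T^\natural$. This gives the first assertion. For the second, note that $Z_\de(Y^\natural)$ lies over $S\cup Z_{\de+1}$, and apply the product formula at the points of this set.
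\end{proof}

\begin{lemma}\label{lem:blow}
Suppose that $Y$ splits along $S$, and let $C\subset S$ be a substack that is closed in $Y$. Then the blowing-up of $Y$ with centre $C$ splits along the strict transform of $S$.
\end{lemma}

\begin{proof}
Locally, we blow up an ideal $\fa+(x)$ of $R\otimes\cO_N$, where $\fa\subset R$. The strict transform of $S$ is covered by the charts corresponding to elements $a\in\fa$. Since the equations \eqref{eq:N} are homogeneous, the coordinate ring of such a chart is $R[\fa/a]\otimes k[x/a]\cong R[\fa/a]\otimes\cO_N$.
\end{proof}

\section{Splitting along a stratum}\label{sec:split}

In this section, we prove the following. Here and later, we keep the notation $Y$, $S$, $G$ for the transforms of these objects.

\begin{theorem}[splitting]\label{thm:split}
Let $Y$ be a model, and let $S=S_\de$. Let $G\supset Y^\circ\cup Z_{\de+1}$ be an open set of good points such that $S\cap G$ is smooth. Then there is a finite sequence of blowings-up and root constructions, all trivial over $G$, after which $S$ is smooth, $S\setminus G$ is a divisor in $S$, and $Y$ splits along $S$. If the cover of axes is trivial, no root construction is needed.
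\end{theorem}

\subsection{Formal and \'etale splittings}
Fix an affine open subset of $B$, and write $\cO_B$ for its coordinate ring. Let $A$ be a finitely generated $\cO_B$-algebra, $I\subset A$ an ideal, and $R=A/I$. An \emph{\'etale neighbourhood} is an \'etale $A$-algebra $A'$ with $A'/IA'=R$.

A \emph{frame} of $(A,I)$ is a family $x=(x_{ij})$ in $I$ whose classes define an isomorphism $R\otimes\cO_N\to\gr_IA$. Let $A'$ be either an \'etale neighbourhood or the $I$-adic completion of $A$. A \emph{splitting} of $x$ in $A'$ is a homomorphism of $\cO_B$-algebras
\[
R\otimes\cO_N\to A'
\]
which induces the identity of $R$ modulo $IA'$, and sends the coordinates of $N$ to elements congruent to the $x_{ij}$ modulo $I^2A'$. A splitting in the completion is called \emph{formal}.

\begin{lemma}\label{lem:approx}
If a frame has a formal splitting, then it has a splitting in an \'etale neighbourhood, and $\Spec A$ splits along $\Spec R$.
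\end{lemma}

\begin{proof}
We use Artin--Popescu approximation for henselian pairs \cite[Tag 0AH5]{Stacks}: a solution in the completion of finitely many polynomial equations over $A$ is congruent, modulo any given power of $I$, to a solution in the henselization of $(A,I)$. Since $R\otimes\cO_N$ is finitely presented over $\cO_B$, approximation modulo $I^2$ gives a splitting in an \'etale neighbourhood. It is an isomorphism on associated graded rings, hence on completions. So it is \'etale along $\Spec R$.
\end{proof}

\begin{lemma}\label{lem:formal}
Let $\Spec A\to Y\setminus Z_{\de+1}$ be \'etale, and let $I$ be the ideal of $S_\de$. If all points of $\Spec R$ are good, then every frame of $(A,I)$ has a formal splitting.
\end{lemma}

\begin{proof}
Give $W_n=\Spec A/I^{n+1}$ the log structure induced by $\cM$. Then $W_0$ is log smooth over $B$, by Lemma \ref{lem:log}, and $W_n\subset W_{n+1}$ is a strict square-zero thickening of affine schemes. So the identity of $W_0$ extends to compatible retractions $W_n\to W_0$ over $B$ \cite[\S3]{Kato1}. This defines the splitting on $R$.

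The frame numbers the axes of the normal cone. By Lemma \ref{lem:axes} and \'etale descent, the local ideals of that lemma define coherent ideals $\fp_{ij}$ on each $W_n$, compatibly with restriction, and $\prod_j\fp_{ij}=0$ for every $i$. On $W_1$, $x_{ij}$ is a section of $\fp_{ij}$. Since the $W_n$ are affine, it lifts to compatible sections of $\fp_{ij}$ on all $W_n$. These lifts satisfy \eqref{eq:N}, and define the splitting on $\cO_N$.
\end{proof}

\subsection{Dilatations}
Let $e\in A$ be a non-zerodivisor in both $A$ and $R$. Suppose that $x=(x_{ij})$ is a family in $I$ which is a frame of $(A_e,IA_e)$. For $M\geq1$, set
\begin{equation}\label{eq:dil}
\fb=(x)+(A\cap I^2A_e),\qquad A_M=A[\fb/e^M]\subset A_e .
\end{equation}
Note that $I^2\subset\fb\subset I$. Let $J$ be the ideal of $A_M$ generated by $\fb/e^M$.

\begin{lemma}\label{lem:dil}
For all large $M$, we have $A_M/J=R$ and $(A\cap I^2A_e)/e^M\subset J^2$, and $x/e^M$ is a frame of $(A_M,J)$.
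\end{lemma}

\begin{proof}
Since $A$ is noetherian and $x$ is a frame after inverting $e$, there is an integer $a$ such that
\[
e^aI\subset(x)+I^2,\qquad e^a(A\cap I^2A_e)\subset I^2,\qquad e^a\prod_jx_{ij}\in I^{r_i+1}\quad(i=1,\dots,m).
\]
Take $M\geq 3a$ with $M\geq(r_i+2)a$ for all $i$. The first inclusion gives
\begin{equation}\label{eq:small}
I\subset e^{M-a}J.
\end{equation}
We have $A_M=A+J$, and $J$ maps to zero in $R_e$. So $A_M\to R_e$ has image $R$ and kernel $I+J=J$. By \eqref{eq:small} and the other two conditions on $a$,
\[
\frac{A\cap I^2A_e}{e^M}\subset e^{M-3a}J^2,\qquad
\prod_j\frac{x_{ij}}{e^M}\in e^{M-(r_i+2)a}J^{r_i+1}.
\]
Thus the classes of the $x_{ij}/e^M$ generate $J/J^2$, and satisfy \eqref{eq:N} in $\gr_JA_M$. They define a surjection $R\otimes\cO_N\to\gr_JA_M$, which becomes an isomorphism after inverting $e$. It is injective, because $R\otimes\cO_N$ has no $e$-torsion.
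\end{proof}

\begin{proposition}\label{prop:extend}
If the frame $x$ of $(A_e,IA_e)$ has a formal splitting, then so does the frame $x/e^M$ of $(A_M,J)$, for all large $M$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx}, there is a splitting in an \'etale neighbourhood $A'$ of $(A_e,IA_e)$. It consists of a section $\rho\colon R_e\to A'$ over $\cO_B$, and elements $x'_{ij}\equiv x_{ij}\bmod I^2A'$ that satisfy \eqref{eq:N}.

Since $A'/IA'=R_e$, the $A_e$-algebra $A'$ is generated by finitely many elements of $IA'$. Let $A^*\subset A'$ be the $A$-subalgebra generated by these elements, by $\rho(R)$ and by the $x'_{ij}$. It is finitely generated, $A^*_e=A'$, and the image of $A^*$ in $R_e$ is $R$. Let $I^*$ be the kernel of $A^*\to R$. Then $I^*A'=IA'$, so Lemma \ref{lem:dil} applies to $(A^*,I^*,e,x)$, as well as to $(A,I,e,x)$.

For large $M$, we get a homomorphism $(A_M,J)\to(A^*_M,J^*)$, and $x/e^M$ is a frame of both pairs. The homomorphism is therefore an isomorphism on associated graded rings, and hence on completions. Now $\rho|_R$ and $x'/e^M$ define a homomorphism of $\cO_B$-algebras $R\otimes\cO_N\to A^*_M$. Moreover, $x'/e^M\equiv x/e^M\bmod (J^*)^2$, by Lemma \ref{lem:dil}. Passing to completions gives the required splitting.
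\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}
The set $S\setminus G=Z_\de\setminus G$ is closed in $Y$. So a blowing-up of $S$ with centre in $S\setminus G$ is induced, by strict transform, by the blowing-up of $Y$ with the same centre.

\smallskip\noindent
\emph{Step 1. The boundary.} Functorial resolution of singularities and principalization \cite{BM} apply to stacks. Using them, we can assume that $S$ is smooth, and that $S\setminus G$ is a union of smooth divisors $E_i$ with normal crossings. We next blow up $Y$ along each $E_i$. This does not change $S$, and gives effective Cartier divisors $\cE_i$ on $Y$, disjoint from $G$, with $\cE_i|_S=E_i$.

\smallskip\noindent
\emph{Step 2. Roots.} Replace $Y$ by the stack of $(2\de)!$-th roots of all the $\cE_i$. This stack is flat over $Y$, so it is again a model. The new stratum $S$ is the corresponding root stack of the old one, and is smooth. Let $\cE$ be the sum of the root divisors, and let $E=\cE|_S$.

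By Abhyankar's lemma, the cover of axes now extends from $S\setminus E$ to a finite \'etale cover $\pi\colon P\to S$. The partition into blocks extends too, since $S$ is normal. If the cover was trivial, it extends without taking roots, and we put $\cE=\sum\cE_i$.

Since $P$ is smooth, the line bundle $L$ of \S\ref{subsec:strata} extends to $P$. Let $\Lambda=\pi_*L$. Write $\cI$ for the ideal of $S$ in $Y\setminus Z_{\de+1}$, and $\iota$ for the inclusion of $S\setminus E$ in $S$. After twisting $L$ by a negative multiple of $\pi^*E$, we can assume that $\Lambda$ lies in the image of
\[
\cI\to\iota_*\iota^*(\cI/\cI^2).
\]
Let $\fb\subset\cI$ be the inverse image of $\Lambda$.

\smallskip\noindent
\emph{Step 3. Dilatation.} The ideal $\fb+\cO_Y(-M\cE)$ has zero set $E$, which is closed in $Y$. We blow it up. The strict transform of $S$ is isomorphic to $S$.

Cover $S$ by finitely many affine \'etale charts $\Spec A$ of $Y\setminus Z_{\de+1}$, each lying over an affine open subset of $B$, on which $\cE$ has an equation $e$, and $P$ and $L$ are trivial. In such a chart, lift generators of the summands of $\Lambda$ to elements $x_{ij}$ of the ideal $I$ of $S$. Then $x$ is a frame of $(A_e,IA_e)$, and $\fb$ is the ideal in \eqref{eq:dil}. The strict transform of $S$ lies in the chart $\Spec A_M$ of the blowing-up, where it is defined by $J$.

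The frame $x$ has a formal splitting, by Lemma \ref{lem:formal}. Choose $M$ large enough for Proposition \ref{prop:extend} to apply in all the charts. Then the blowing-up splits along $S$, by Lemma \ref{lem:approx}. \qed

\section{Semistable reduction algorithm}\label{sec:alg}

\subsection{Two results on toroidal morphisms}
We use relative desingularization in the following form.

\begin{theorem}[{\cite[\S1.2]{ATW2}}]\label{thm:ATW}
Let $S$ be a smooth stack with a fine and saturated log structure and a log morphism to $(B,D)$. Suppose that $S^\circ$ is dense and that the log structure is trivial on $S^\circ$. Let $V\supset S^\circ$ be the complement of a divisor, and suppose that $V\to B$ is log smooth. Then there are a birational base change $(B',D')\to(B,D)$ and a blowing-up $S'\to S^\natural$, with centre disjoint from $V^\natural$, such that $S'$ is toroidal over $B'$.
\end{theorem}

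\begin{remark}
This is the destackified version of the theorem. After a blowing-up of the base, \cite{ATW2} produces a log smooth morphism by Kummer blowings-up. These are functorial, so they descend along \'etale covers and are trivial over the log smooth locus. They are compatible with further base change, so we can take $B'$ smooth and $D'$ simple normal crossings. Destackification \cite{ATW1} then gives a projective morphism $g\colon S'\to S^\natural$. The exceptional divisors of the successive steps provide a $g$-ample divisor $H$, supported over the complement of $V^\natural$. After subtracting a multiple of the pull-back of $S\setminus V$, we can assume that $-H$ is effective. Then $g$ is the blowing-up of the ideal $g_*\cO(nH)$, for large $n$.
\end{remark}

The second result is the polyhedral semistable reduction theorem. An \emph{alteration} of a conical complex means a subdivision followed by a passage to sublattices of finite index.

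\begin{theorem}[\cite{ALT}]\label{thm:ALT}
Let $\Sigma\to\Sigma_B$ be a map of finite rational conical complexes that sends no nonzero vector to $0$. Then there are a projective alteration $\Sigma'_B$ of $\Sigma_B$, and a projective subdivision $\Sigma'$ of $\Sigma\times_{\Sigma_B}\Sigma'_B$, with the following properties. All cones of $\Sigma'$ and $\Sigma'_B$ are unimodular, and every cone of $\Sigma'$ maps onto a cone of $\Sigma'_B$, surjectively on lattices.
\end{theorem}

\subsection{Induction on the strata}

\begin{proposition}\label{prop:ind}
Let $Y$ be a model over $(B,D)$, and suppose that $Z_{\de+1}$ consists of good points. Then there are a birational base change $(B',D')$, a model $Y'$ over $B'$, and a proper morphism $Y'\to Y\times_BB'$ which is an isomorphism over $B'^\circ$, such that $Z_\de(Y')$ consists of good points.
\end{proposition}

\begin{proof}
Let $G$ be the good locus of $Y$, and let $S=S_\de$. By Lemma \ref{lem:reg}, we can assume that $G$ is regular. It still contains $Y^\circ\cup Z_{\de+1}$, and $V=S\cap G$ is smooth. By Theorem \ref{thm:split}, we can assume also that $S$ is smooth, that $S\setminus V$ is a divisor, and that $Y$ splits along $S$.

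Give $S$ the log structure generated by local equations of the irreducible components of the divisor $S\setminus S^\circ$. It is fine and saturated. It makes $S\to B$ a log morphism, because an equation of a component of $D$ pulls back to a unit times a monomial in these equations. On $V$, the components of $S\setminus S^\circ$ are those of the divisors $\Delta_l\cap V$, which are smooth and cross normally. So the log structure of $V$ is the divisorial one, and $V\to B$ is log smooth.

Theorem \ref{thm:ATW} gives a base change $B'$ and a centre $C\subset S^\natural\setminus V^\natural$ whose blowing-up $S'$ is toroidal over $B'$. By Lemma \ref{lem:bc}, $G^\natural$ consists of good points, and $Y^\natural$ splits along its stratum $S^\natural$. The centre $C$ is closed in $Y^\natural$, because $S^\natural\setminus V^\natural=Z_\de(Y^\natural)\setminus G^\natural$. Let $Y'$ be the blowing-up of $Y^\natural$ with centre $C$.

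The open set $G^\natural$ is unchanged, and it contains $Z_{\de+1}(Y')$. The stratum $S_\de(Y')$ is $S'$. By Lemma \ref{lem:blow}, $Y'$ splits along $S'$. Since $S'$ is toroidal over $B'$, its points are good points of $Y'$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The \'etale charts of the geometric generic fibre are defined over a finite extension of $k(B)$. They spread out over an \'etale cover of a dense open subset of $B$. By Chow's lemma and resolution of singularities, we can therefore assume that we have a base $(B,D)$ for which $X^\circ$ consists of good points. The closure $Y$ of $X^\circ$ in $X$ is then a model.

We have $Z_\de=\emptyset$ for large $\de$, and $Z_0=Y$. By Proposition \ref{prop:ind} and descending induction on $\de$, we can assume that every point of $Y$ is good. By Lemma \ref{lem:reg}, we can assume also that $Y$ is regular.

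Take the divisors $\Delta_1,\dots,\Delta_q$ to be connected. Each component $D_i$ of $D$, $i=1,\dots,p$, then pulls back to a divisor $\sum_la_{il}\Delta_l$. Let $\Sigma$ be the fan of coordinate cones in $\IR^q$ given by the sets of divisors $\Delta_l$ with nonempty intersection. Define $\Sigma_B$ in $\IR^p$ in the same way. The matrix $(a_{il})$ defines a map $\Sigma\to\Sigma_B$. It sends no nonzero vector to $0$, since every $\Delta_l$ lies over $D$. Let $\Sigma'\to\Sigma'_B$ be given by Theorem \ref{thm:ALT}.

By Kawamata's covering trick, there is a base change $(B',D')$, with $D'$ the inverse image of $D$, whose cones and lattices are those of $\Sigma'_B$; see \cite[\S\S7--8]{AK}, \cite[\S4]{ALT}. Let $X'\to Y^\natural$ be the log modification defined by $\Sigma'$. By Lemmas \ref{lem:log} and \ref{lem:bc}, $X'$ is locally $N\times T'$, where $T'$ is smooth and toroidal over $B'$, and the map of cones is given by $\Sigma'\to\Sigma'_B$.

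Each primitive generator of a cone of $\Sigma'$ maps to a primitive generator of the image cone, and every generator of the latter is attained. So the local equations of the components of $D'$ pull back, up to units, to squarefree monomials in disjoint nonempty sets of coordinates of $T'$. We absorb the units in these coordinates. By log smoothness, the remaining coordinates of $B'$ can be taken as further coordinates of $T'$. This gives \eqref{eq:ss}. Every step is proper, and none changes the family over $B'^\circ$.

Finally, suppose that $X$ is a scheme and that the geometric generic fibre has smooth components. After a preliminary alteration and an enlargement of $D$, the irreducible components of $X^\circ$ are smooth over $B^\circ$. The local branches along a stratum are then labelled by these components. By the proof of Lemma \ref{lem:axes}, the cover of axes is trivial over $S_\de^\circ$, and hence over the normal scheme $S_\de\cap G$. So Theorem \ref{thm:split} requires no roots, and all the morphisms used are projective.
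\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:val}]
The stack $X$ descends to a proper stack with product crossings over a finitely generated subfield $k(B)$ of $K$, where we take $B$ projective. Spread it out, and compactify it over $B$, using Nagata's theorem or its extension to Deligne--Mumford stacks in characteristic zero \cite[Theorem F]{Rydh}. Apply Theorem \ref{thm:main}. Let $K'$ be a compositum of $K$ and $k(B')$, and let $V'$ be an extension of $V$ to $K'$. Since $B'$ is proper, $\Spec K'\to B'$ extends to $\Spec V'$. The pull-back of $X'$ has the required properties.
\end{proof}

\subsection{Stacks are necessary}\label{subsec:ex}
We return to Example \ref{ex:main}. The curve $v^2=u(u^2+au+b)$ has
\[
j=\frac{256\,(a^2-3b)^3}{b^2(a^2-4b)},
\]
and its quotient by $(0,0)$ is the curve with coefficients $(-2a,\,a^2-4b)$. For $(a,b)=(2,1-t)$, it follows that $j(C)$ has a simple pole at $t=0$, while $j(C/\tau)$ has a double pole.

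Suppose that $X'\to B'$ is a proper model as in the example. Its double locus $Z$ is then a regular semistable model of $C/\tau$. The inverse image of $Z$ in the normalization of $X'$ is an \'etale double cover $\widetilde Z\to Z$, and is a regular semistable model of $C$.

Consider a point of $B'$ over $t=0$, with ramification index $n$. The components of the fibres of $Z$ and $\widetilde Z$ over this point are rational. Each dual graph contains a single cycle, whose length is the order of the pole of $j$. This length is $2n$ for $Z$, and $n$ for $\widetilde Z$. But $\widetilde Z\to Z$ is \'etale, so it induces a covering of dual graphs, which maps the cycle onto the cycle. This is a contradiction.

\subsection{Concluding remark}
The alteration $B'\to B$ is birational until the last step of the proof of Theorem \ref{thm:main}. So we obtain the local form $N\times T$, with $T$ toroidal over the base, without extending the function field of $B$. On the other hand, the extension of $L$ and the exponent $M$ in Section \ref{sec:split} are choices, and we do not claim that the construction is functorial.

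\begin{thebibliography}{99}

\bibitem{ACMW} D. Abramovich, Q. Chen, S. Marcus and J. Wise, \emph{Boundedness of the space of stable logarithmic maps}, J. Eur. Math. Soc. \textbf{19} (2017), 2783--2809.

\bibitem{AK} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic $0$}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem{AT} D. Abramovich and M. Temkin, \emph{Partial desingularization up to normal-crossings in characteristic $0$ and $2$}, arXiv:2602.15612.

\bibitem{ATW1} D. Abramovich, M. Temkin and J. W{\l}odarczyk, \emph{Toroidal orbifolds, destackification, and Kummer blowings up}, with an appendix by D. Rydh, Algebra Number Theory \textbf{14} (2020), 2001--2035.

\bibitem{ATW2} D. Abramovich, M. Temkin and J. W{\l}odarczyk, \emph{Relative desingularization and principalization of ideals}, arXiv:2003.03659.

\bibitem{AV} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

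\bibitem{ALPT} K. Adiprasito, G. Liu, I. Pak and M. Temkin, \emph{Log smoothness and polystability over valuation rings}, arXiv:1806.09168.

\bibitem{ALT} K. Adiprasito, G. Liu and M. Temkin, \emph{Semistable reduction in characteristic $0$}, arXiv:1810.03131.

\bibitem{BBR} A. Belotto da Silva, E. Bierstone and R. Ronzon Lavie, \emph{Partial desingularization}, arXiv preprint, 2022.

\bibitem{Ber} V. Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Functoriality in resolution of singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 609--639.

\bibitem{Fer} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem{Kato1} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

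\bibitem{Kato2} K. Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. \textbf{339}, Springer, 1973.

\bibitem{Kol} J. Koll\'ar, \emph{Semi log resolution}, arXiv:0812.3592.

\bibitem{Rydh} D. Rydh, \emph{Compactification of tame Deligne--Mumford stacks}, preprint, 2011.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem{W} J. W{\l}odarczyk, \emph{Resolution except for the normal-crossing locus and Galois actions}, arXiv:2602.14266.

\end{thebibliography}
\end{document}
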